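# Azumaya algebras with small second Chern class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ingalls and Khalid showed that the second Chern classes of Azumaya algebras of degree $r$ with a fixed gerbe are congruent modulo $2r$. They deduced that on a K3 surface the moduli space with $c_2$ within $2r$ of the bound $2r^2-2$ is proper, *if it is non-empty*. We prove an existence theorem in every degree, extending to all minimal surfaces of general type with a smooth canonical curve. Every $\mu_r$-gerbe whose Brauer class has order $r$ carries an Azumaya algebra of degree $r$ with $c_2<(r^2-1)\chi(\mathcal O_X)+2r$. On an arbitrary surface we obtain $c_2\le r^2\chi(\mathcal O_X)+O(r)$ for topologically trivial Brauer classes.

## 1. Introduction

Let $X$ be a smooth connected complex projective surface with canonical bundle $K$. Put $\chi=\chi(\mathcal O_X)$ and let $r\ge2$.

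An Azumaya algebra $A$ of degree $r$ has an underlying gerbe $w\in H^2(X,\mu_r)$, which lifts its Brauer class $\alpha$. Call $w$ *optimal* if $\alpha$ has order $r$. By de Jong's theorem [dJ], this means that $A$ is generically a division algebra. For optimal $w$, let $c_2^{\min}(w)$ be the least second Chern class of an Azumaya algebra of degree $r$ with gerbe $w$. Let $c_2^{\min}(\alpha)$ be the minimum over all lifts $w$ of $\alpha$.

### Previous results

* Artin and de Jong [AdJ] proved that the moduli space of algebras with minimal $c_2$ is proper, and that
$$c_2^{\min}(\alpha)\ \ge\ \max\{\,r^2\chi-1-h^0(K^{r}),\ 0\,\}.\tag{1}$$
* Ingalls and Khalid [IK] proved that $w$ determines $c_2(A)$ modulo $2r$, and deduced the conditional properness statement above.
* On K3 surfaces, the existence problem is settled by Yoshioka's theory of twisted sheaves [Y].
* On arbitrary surfaces, Lieblich [L] treated all sufficiently large $c_2$.
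* The best upper bounds I know in general type are those of van Bree, Gholampour, Jiang and Kool [BGJK]. They assume that $X$ is minimal of general type, $H_1(X,\mathbb Z)=0$ and $p_g>0$, and that $X$ lies in a family satisfying an infinitesimal Noether–Lefschetz condition. They state $c_2^{\min}(\alpha)\le3\chi+1$ for $r=2$. Assuming a conjecture of Göttsche, they state $c_2^{\min}(\alpha)\le8\chi$ for $r=3$.

### New results

Consider the condition

$(*)$ $K$ is trivial, or $|K|$ contains a smooth connected curve of genus at least $2$.

It holds, for example, for every smooth surface of degree at least $4$ in $\mathbb P^3$.

**Theorem A.** *Assume $(*)$. For every $r\ge 2$ and every optimal $w\in H^2(X,\mu_r)$,*
$$c_2^{\min}(w)\le(r^2-1)\chi+2r-1 .$$

Thus every optimal gerbe has a non-empty proper moduli space of Azumaya algebras in this range. The expected dimension of such a moduli space is $c_2-(r^2-1)\chi$. So $c_2^{\min}(w)$ is at most the first member of the Ingalls–Khalid congruence class with non-negative expected dimension. By (1), equality holds on K3 and abelian surfaces.

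Call $\alpha$ *topologically trivial* if its image in $H^3(X,\mathbb Z)$ vanishes. This is automatic if $H_1(X,\mathbb Z)$ is torsion-free.

**Theorem B.** *For every $X$ there is a constant $c(X)$ such that every topologically trivial $\alpha\in\operatorname{Br}(X)$ of order $r$ satisfies*
$$c_2^{\min}(\alpha)\le(r^2-1)\chi+c(X)(r-1).$$
*If $X$ has Kodaira dimension at most $1$, then $c_2^{\min}(\alpha)=r^2\chi+O(r)$ for these classes.*

The method also applies to ordinary sheaves.

**Theorem C.** *Assume $(*)$. Let $H$ be ample and let $L$ be a line bundle with $\gcd(r,L\cdot H)=1$. For every integer $c_2$ with*
$$2rc_2-(r-1)L^2-(r^2-1)\chi\ge0$$
*there is a $\mu_H$-stable torsion-free sheaf of rank $r$, determinant $L$ and second Chern class $c_2$.*

The new content of Theorems A and C is the general type case in arbitrary rank. Compared with [BGJK], Theorems A and B cover all degrees, use no conjecture, and need no deformation of $X$. Theorem A also treats each gerbe separately. For $r=2,3$, the additive constants stated in [BGJK], which concern the minimum over all gerbes, are smaller than our uniform $2r-1$. I do not claim to improve those two constants, nor to give a matching lower bound in general type.

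### Method

We work on a moduli space with very large $c_2$, where the geometry is good. An integration by parts formula converts powers of its holomorphic $2$-form into Chern classes supported on non-locally-free sheaves. This produces a sheaf with many singular points, whose double dual has small $c_2$.

The integration by parts is modelled on the generalized Konishi anomaly of [CDSW]. Its operators resemble the Virasoro operators of [BLM], and its consequence is an analogue of the simple type condition of [KM]. No result of these three papers is used. The study of the $2$-form through a canonical curve follows O'Grady [OG, §2]. Theorem 5.1 below settles the higher-rank question on theta characteristics left open there.

## 2. Moduli of twisted sheaves

### 2.1. Setting and main statement

Fix an ample class $H$ and a $\mu_r$-gerbe $\mathcal X\to X$ of class $w$. We use $\mathcal X$-twisted sheaves as in [L]. For such a sheaf of rank $r$, put $\Delta(E)=2rc_2-(r-1)c_1^2$. Passing to a subsheaf of colength $\ell$ increases $\Delta$ by $2r\ell$.

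The Azumaya algebras of degree $r$ with gerbe $w$ are the algebras $\mathcal End(E)$, where $E$ is locally free of rank $r$ with trivial determinant. Moreover $c_2(\mathcal End E)=\Delta(E)$. A subscript $0$ will denote the traceless part.

We treat two cases together.

* **(T)** The gerbe is optimal. All ranks are then divisible by $r$, so every torsion-free twisted sheaf of rank $r$ is $\mu$-stable.
* **(U)** The gerbe is that of $r$-th roots of $L$, where $\gcd(r,L\cdot H)=1$. Twisted sheaves of rank $r$ with trivial determinant then correspond to ordinary sheaves with determinant $L$.

Let $\mathcal M(\Delta)$ be the stack of $\mu$-stable torsion-free twisted sheaves of rank $r$ and discriminant $\Delta$, with trivialized determinant. We use two known facts. See [L], [HS], [Y] for (T), and [HL, Chapters 4 and 9] for (U).

1. $\mathcal M(\Delta)$ is a $\mu_r$-gerbe over a projective scheme $M(\Delta)$. At a point with $\operatorname{Ext}^2(E,E)_0=0$, it is smooth of dimension $\operatorname{vd}(\Delta):=\Delta-(r^2-1)\chi$.
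2. For $\Delta\gg0$, a non-empty $M(\Delta)$ is irreducible, normal and a local complete intersection.

We have $M(\Delta)=\emptyset$ for $\Delta<0$, by (1) or by Bogomolov's inequality.

Some $M(\Delta)$ is non-empty. In case (U), see [HL, Chapter 5]. In case (T), [dJ] provides a twisted bundle $E$ of rank $r$. Take a smooth curve $Y\in|\det E+rmH|$ with $m\gg0$. The kernel of a surjection from $E$ to a twisted line bundle on $Y$, tensored by $\mathcal O(mH)$, has trivial determinant.

Call $\Delta$ *admissible* if it is congruent modulo $2r$ to some $\Delta'$ with $M(\Delta')\ne\emptyset$.

From now on assume $p_g>0$, and fix a holomorphic $2$-form $\sigma$ with $\int_X\sigma\bar\sigma=1$. Let $C$ be its divisor, which may be empty or non-reduced, and put $\theta=K|_C$. Define
$$\nu=\min_F h^0(C,\mathcal End_0F\otimes\theta),$$
where $F$ runs over twisted bundles on $C$ of rank $r$ with trivial determinant. If $C$ is empty, then $\nu=0$.

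**Theorem 2.1.** *In case (T) or (U), every admissible $\Delta$ satisfies $\operatorname{vd}(\Delta)\equiv\nu\pmod2$. If $\operatorname{vd}(\Delta)\ge\nu$, then $M(\Delta)\neq\emptyset$.*

Taking double duals, we get in case (T)
$$c_2^{\min}(w)\le(r^2-1)\chi+\nu+2r-2.\tag{2}$$

### 2.2. Large discriminant

**Lemma 2.2.** *For admissible $\Delta\gg0$, the space $M(\Delta)$ has dimension $\operatorname{vd}(\Delta)$. Its general member $E$ is locally free and satisfies*
$$H^0(\mathcal End_0E\otimes K)=0,\qquad h^0(C,\mathcal End_0E\otimes\theta)=\nu.$$

*Proof.* Start with any $\mu$-stable $E$ in the given congruence class. A non-zero traceless map $E\to E\otimes K^2$ is non-scalar at a general point, so it fails to preserve some hyperplane in the fibre there. Passing to the corresponding subsheaf of colength one decreases $\dim\operatorname{Hom}(E,E\otimes K^2)_0$.

Repeating this at new points, we obtain for every large admissible $\Delta$ a sheaf with $\operatorname{Hom}(E,E\otimes K^2)_0=0$. Multiplication by $\sigma$ shows that $\operatorname{Hom}(E,E\otimes K)_0=0$ too, so $\operatorname{Ext}^2(E,E)_0=0$. By irreducibility, $M(\Delta)$ has the expected dimension and these vanishings hold generically.

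The scheme of length $\ell$ quotients of a rank $r$ bundle has dimension $(r+1)\ell$ [HL, §6.A]. This statement is étale local, so it holds for twisted bundles. The sheaves with $E^{\vee\vee}/E$ of length $\ell\geq1$ therefore form a family of dimension at most
$$\dim M(\Delta-2r\ell)+(r+1)\ell=\operatorname{vd}(\Delta)-(r-1)\ell+e(\Delta-2r\ell),$$
where $e$ denotes excess dimension. Only finitely many non-empty moduli spaces have $e\ne0$. So for $\Delta\gg0$ this bound is less than $\operatorname{vd}(\Delta)$ for all $\ell\ge 1$, and the general $E$ is locally free.

For general $E$, Serre duality gives $H^2(\mathcal End_0E(-C))=0$. Hence restriction to the stack of twisted bundles on $C$ with trivialized determinant is smooth at $E$, and so is open near $E$.

This last stack is irreducible. Indeed $\operatorname{Br}(C)=0$, so it is a stack of ordinary bundles with fixed determinant. After a common ample twist, any two such bundles are extensions of the same line bundle by $\mathcal O_C^{r-1}$, and therefore lie in one irreducible family. Thus the general $E|_C$ attains the minimum $\nu$. ∎

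Fix such a $\Delta$. Write $M=M(\Delta)$ and $n=\dim M$, and let $\mathcal E$ be the universal sheaf. Choose a smooth connected projective variety $T$ with a generically finite surjection to $\mathcal M(\Delta)$. Let $\rho:T\to M$ be the induced map. All projections along $X$ are denoted by $\pi$.

For $\gamma\in H^*(X,\mathbb C)$, put
$$p_k(\gamma)=k!\,\pi_*\big(\gamma\cdot\operatorname{ch}_k(\mathcal E_T)\big)\in H^*(T,\mathbb C),\qquad \tau=p_2(\sigma),\qquad h=-\tfrac12p_2(H).$$
Note that $p_1=0$, since the determinant is trivial.

**Lemma 2.3.** *The number $n-\nu$ is even, and $\int_T(\tau\bar\tau)^kh^{n-2k}>0$ whenever $0\le 2k\le n-\nu$.*

*Proof.* Up to a non-zero constant, $\tau$ is the pullback of the Mukai–Tyurin form $(\xi,\xi')\mapsto\int\sigma\operatorname{tr}(\xi\xi')$ [HL, Chapter 10]. By Serre duality, the kernel of this form at a general $E$ is the kernel of
$$\sigma:H^1(\mathcal End_0E)\to H^1(\mathcal End_0E\otimes K).$$
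By Lemma 2.2, this kernel is $H^0(C,\mathcal End_0E\otimes\theta)$. So $\tau$ has generic rank $n-\nu$, which must be even.

Next we show that $h$ is nef and big, by the standard argument of Le Potier and Li (cf. [HL, §8.2]).

For $m\gg0$, every $E\in M$ restricts to a stable bundle on any smooth $Y\in|mH|$ along which it is locally free. In case (U), this is Bogomolov's restriction theorem [HL, §7.3]. In case (T), let $0\to F\to E|_Y\to Q\to0$ be an exact sequence of bundles with $0<s=\operatorname{rk}Q<r$. Then
$$0\le\Delta\big(\ker(E\to Q)\big)=\Delta-s(r-s)\big(Y^2+2\mu(F)-2\mu(Q)\big),$$
where the inequality comes from (1). This gives stability once $Y^2>\Delta$.

Untwist $\mathcal E|_{Y\times T}$ by a twisted line bundle on $Y$. The result is a $T$-flat family $\mathcal F$ with constant determinant. Let $G$ be a bundle on $Y$ with $\chi(\mathcal F_t\otimes G)=0$. The line bundle $\det R\pi_*(\mathcal F\otimes G)^{-1}$ depends only on the rank and determinant of $G$. By Grothendieck–Riemann–Roch, its class is $m\operatorname{rk}(G)h$. It has a theta section, which is non-zero exactly where $H^*(\mathcal F_t\otimes G)=0$.

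Let $G$ vary with a suitable fixed large rank and fixed determinant. The theta functions then have no base point on the moduli space of semistable bundles on $Y$ with our rank and determinant, and they define a finite morphism on it [F], [LP]. For each $t\in T$ we may choose $Y$ avoiding the singularities of $\mathcal E_t$. Hence $h$ is nef. For $m\gg0$ and general $E$ we have $H^1(\mathcal End_0E(-Y))=0$, so restriction to $Y$ is generically finite. Hence $h$ is big.

Write $h=h_0+B$, with $h_0$ an ample and $B$ an effective $\mathbb Q$-divisor class. The form $\tau^k\wedge\bar\tau^k$ is semipositive, and it is generically non-zero because $2k\le n-\nu$. Thus $\int(\tau\bar\tau)^kh_0^{n-2k}>0$. Finally,
$$h^j-h_0^j=B\sum_i h^ih_0^{j-1-i},$$
and the integral over $B$ of $(\tau\bar\tau)^k$ times a product of nef classes is non-negative. ∎

## 3. Integration by parts

Let $\mathbb D$ be the free graded-commutative $\mathbb C$-algebra on symbols $p_k(\gamma)$, where $k\ge2$ and $\gamma\in H^{\ge2}(X,\mathbb C)$. The symbols are linear in $\gamma$ and have the parity of $\gamma$. Put
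$$t_0=r,\qquad t_1=0,\qquad t_k=p_k(\mathrm{pt})\quad(k\ge2).$$
For $P\in\mathbb D$, let $\langle P\rangle$ be the integral over $T$ of the corresponding class. For $q\geq1$, define an even derivation $D_q$ of $\mathbb D$ by
$$D_q\,p_k(\gamma)=k\Big(\int_X\gamma\bar\sigma\Big)\Big(t_{k+q-1}-\frac{t_{k-1}t_q}{r}\Big).\tag{3}$$

**Proposition 3.1.** *For every $q\ge1$ and $P\in\mathbb D$, we have $\langle D_qP+\delta_qP\rangle=0$, where*
$$\delta_q=2\kappa\sum_{j=1}^q\frac{t_{q-j}\,p_{j+1}(\bar\sigma)}{j(j+1)}+\varepsilon_q .$$
*Here $\kappa=\pm1$ is independent of $q$. The element $\varepsilon_q$ is a quadratic expression in the $p_k(\gamma)$ with $\gamma\in H^3(X)$, and $\varepsilon_1=0$.*

The value of the sign $\kappa$ will not matter.

*Proof.* Tensor products and restrictions are derived throughout. We identify Hodge and singular cohomology so that the trace of the exponential of the Atiyah class is the Chern character.

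**Step 1: the cotangent sheaf.** The perfect complex $\mathfrak g=R\mathcal Hom(\mathcal E,\mathcal E)=\mathcal O\oplus\mathfrak g_0$ descends to $X\times M$. Put $V=\Omega_M[1]$. The Atiyah class of $\mathcal E$ splits as $\mathrm{at}=a+a_X$, where
$$a:\mathcal O\to\mathfrak g_0\otimes V,\qquad a_X:\mathcal O\to\mathfrak g_0\otimes\Omega_X[1].$$
Both parts are traceless because $\det\mathcal E$ is trivial.

By stability, $R\pi_*\mathfrak g_0$ is perfect of amplitude $[1,2]$. The class $a$ defines a morphism $(R\pi_*\mathfrak g_0)^\vee\to V$. In degree $-1$ this is the Kodaira–Spencer isomorphism. Indeed, locally on $M$, derivations into a module $J$ correspond to deformations of $\mathcal E$ with fixed determinant over $\mathcal O\oplus J$, hence to $\operatorname{Ext}^1(\mathcal E,\mathcal E\otimes J)_0$. The cohomology of $(R\pi_*\mathfrak g_0)^\vee$ in degree $-2$ is locally a subsheaf of a free sheaf and vanishes generically, so it is zero.

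Thus $V$ is perfect, $V^\vee\cong R\pi_*\mathfrak g_0$, and $a$ corresponds to the coevaluation $\mathcal O\to V^\vee\otimes V$.

In particular $\Omega_M$ has projective dimension at most one. Since $M$ is normal, $\Omega_M$ is free in codimension at most one, and has positive depth at all other points by the Auslander–Buchsbaum formula. So $\Omega_M$ is torsion-free.

Let $S^k=\operatorname{Sym}^kV$, a direct summand of $V^{\otimes k}$. Its cohomology lies in degrees $\le-k$, and equals $\Omega_M^k$ in degree $-k$. Consider the ring
$$\mathcal H=\bigoplus_{k,j}\operatorname{Hom}(\mathcal O_M,S^k[j]).$$
Pullback gives a ring map $\rho^*:\mathcal H\to H^*(T,\mathbb C)$. It sends $\pi_*(\gamma\operatorname{tr}(\mathrm{at}^k))$ to $p_k(\gamma)$, and we use the same notation for these lifts.

**Step 2: a divergence theorem.** Let $\partial:S^k\to V\otimes S^{k-1}$ be the universal derivation of the symmetric algebra. A morphism $v:V\to S^q[2]$ extends to an even derivation $D_v$ of this algebra, and hence of $\mathcal H$. Define
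$$\operatorname{div}v=\operatorname{tr}_V(\partial\circ v)\in\operatorname{Hom}(\mathcal O,S^{q-1}[2]),$$
where $\operatorname{tr}_V$ is the partial trace over the perfect complex $V$. We claim that
$$\int_T\rho^*\big(D_vP+(\operatorname{div}v)P\big)=0\qquad(P\in\mathcal H).\tag{4}$$

For degree reasons, we may assume $P\in\operatorname{Hom}(\mathcal O,S^{n+1-q}[-2])$. Then $Pv$ is a morphism $V\to S^{n+1}$, and the Leibniz rule gives
$$D_vP+(\operatorname{div}v)P=\operatorname{tr}_V\big(\partial\circ(Pv)\big).\tag{5}$$

The dualizing sheaf $\omega_M=(\Omega^n_M)^{\vee\vee}$ is invertible. Let $c:S^n\to\omega_M[n]$ be the natural map. The composite
$$S^{n+1}\xrightarrow{\ \partial\ }V\otimes S^n\xrightarrow{1\otimes c}(\Omega_M\otimes\omega_M)[n+1]$$
is determined by a map of sheaves $\Omega_M^{n+1}\to\Omega_M\otimes\omega_M$. Its source is torsion and its target is torsion-free, so it vanishes. Therefore $c$ kills the class (5).

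On the other hand, the composite $\Omega_M^n\to R\rho_*\omega_T\to\omega_M$ of pullback and the duality trace is $\deg\rho$ times the natural map. This can be checked generically, since $\omega_M$ is torsion-free. Hence $\int_T\rho^*$ factors through $c$, which proves (4).

**Step 3: the vector field.** Regard $\bar\sigma$ as a morphism $\mathcal O_X\to\mathcal O_X[2]$, and set
$$b=\bar\sigma\Big(a^q-\frac{\operatorname{tr}(a^q)}r\Big):\ \mathcal O\to\mathfrak g_0\otimes S^q[2].$$
By Step 1, $b$ corresponds to a morphism $v:V\to S^q[2]$ with $D_va=b$. Also $D_va_X=0$. Hence
$$D_v\operatorname{tr}(\mathrm{at}^k)=k\operatorname{tr}(\mathrm{at}^{k-1}b).$$
For $\gamma\in H^{\ge2}(X)$ we have $\gamma\bar\sigma=(\int\gamma\bar\sigma)\,\mathrm{pt}$. Multiplying by $\mathrm{pt}$ and applying $\pi_*$ is restriction to $\{x\}\times M$. So $D_v$ acts on the $p_k(\gamma)$ by formula (3).

**Step 4: its divergence.** Apply the Leibniz rule to $\partial b$, and recall that $a$ is the coevaluation. It follows that $\operatorname{div}v$ is the trace of the $\mathfrak g_0$-block of the operator
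$$\xi\longmapsto\bar\sigma\sum_{i+j=q-1}a^i\xi a^j$$
on $R\pi_*\mathfrak g$. The other diagonal block is multiplication by $\frac qr\,t_{q-1}\bar\sigma$ on $R\Gamma(\mathcal O_X)\otimes\mathcal O_M$. It has trace zero, since $\bar\sigma$ raises degree in $H^*(\mathcal O_X)$. We may therefore compute the trace on all of $R\pi_*\mathfrak g$.

We do so by localizing at points. Let $z_1,z_2$ be coordinates at $x\in X$, and let $e_1,e_2\in\operatorname{Ext}^1(\mathcal O_x,\mathcal O_x)$ correspond to $\partial_{z_1},\partial_{z_2}$. By the Koszul resolution, $e_1e_2=-e_2e_1$, and this class factors as
$$\mathcal O_x\xrightarrow{\ \lambda\ }\mathcal O_X[2]\xrightarrow{\ \mathrm{res}\ }\mathcal O_x[2].$$
The opposite composite $\beta=\lambda\circ\mathrm{res}\in H^2(\mathcal O_X)$ is Serre dual, up to a universal sign, to evaluation of $2$-forms at $x$ on $\partial_{z_1}\wedge\partial_{z_2}$. Such classes span $H^2(\mathcal O_X)$. By linearity, it suffices to compute with $\beta$ in place of $\bar\sigma$.

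The class $e_k$ induces a morphism $\zeta_k:\mathcal E_x\to\mathcal E_x[1]$, which is the contraction of $a_X$ with $\partial_{z_k}$. On $\mathfrak g_x$ it induces the graded commutator $[\zeta_k,-]$. The $\zeta_k$ anticommute, since the $e_k$ do. They commute with $a$, by naturality of the Atiyah class of $\mathcal E_x$.

By cyclicity, the trace of $\xi\mapsto\beta a^i\xi a^j$ on $R\pi_*\mathfrak g$ equals the trace on $\mathfrak g_x$ of
$$\xi\longmapsto a^i[\zeta_1,[\zeta_2,\xi]]a^j=a^i\big(\zeta_1\zeta_2\xi+\xi\zeta_1\zeta_2-\zeta_1\xi\zeta_2+\zeta_2\xi\zeta_1\big)a^j .$$
On $\mathfrak g_x=\mathcal E_x\otimes\mathcal E_x^\vee$, the operator $\xi\mapsto f\xi f'$ has trace $\operatorname{tr}f\operatorname{tr}f'$. So our trace is
$$\operatorname{tr}(a^i\zeta_1\zeta_2)\,t_j+t_i\operatorname{tr}(a^j\zeta_1\zeta_2)-\operatorname{tr}(a^i\zeta_1)\operatorname{tr}(a^j\zeta_2)+\operatorname{tr}(a^i\zeta_2)\operatorname{tr}(a^j\zeta_1).\tag{6}$$

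At $x$ we have $a_X=\zeta_1dz_1+\zeta_2dz_2$, and this commutes with $a$. Thus the $\Omega^2_X$-component of $\operatorname{tr}(\mathrm{at}^{i+2})$ at $x$ is $\binom{i+2}2\operatorname{tr}(a^ia_X^2)$. Consequently
$$\operatorname{tr}(a^i\zeta_1\zeta_2)=\kappa\,\frac{p_{i+2}(\beta)}{(i+1)(i+2)}$$
for a universal sign $\kappa$.

Similarly, $(i+1)\operatorname{tr}(a^i\zeta_k)$ is obtained, up to sign, by evaluating the $H^{1,0}(X)$ Künneth component of $\operatorname{tr}(\mathrm{at}^{i+1})$ on $\partial_{z_k}$. By Poincaré duality, it equals $p_{i+1}(\gamma)$ for some $\gamma\in H^3(X)$. It vanishes for $i=0$.

Summing (6) over $i+j=q-1$ shows that $\operatorname{div}v$ has the stated form $\delta_q$. Now apply (4). ∎

## 4. Proof of Theorem 2.1

Write $P\equiv P'$ if $\langle(P-P')Q\rangle=0$ for all $Q\in\mathbb D$. This is congruence modulo an ideal. Put $u=t_2/2r$.

**Lemma 4.1.** *For all $k\ge0$, we have $t_{2k+1}\equiv0$ and $t_{2k}\equiv r\binom{2k}ku^k$.*

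*Proof.* The functional $\langle\ \rangle$ is compatible with the conjugation $p_k(\gamma)\mapsto p_k(\bar\gamma)$. It therefore vanishes on the images of both operators
$$\mathsf L_q=D_q+\delta_q,\qquad \bar{\mathsf L}_1=\bar D_1+\kappa r\tau,$$
where $\bar D_1p_k(\gamma)=k(\int\gamma\sigma)t_k$. Hence it vanishes on the image of their commutator.

Both derivations kill the $t_k$ and send each generator to a polynomial in the $t_k$. So they commute. Also $\bar D_1\varepsilon_q=0$. Thus $[\mathsf L_q,\bar{\mathsf L}_1]$ is multiplication by
$$D_q(\kappa r\tau)-\bar D_1\delta_q=2\kappa\Big(r\,t_{q+1}-\sum_{j=1}^q\frac{t_{q-j}t_{j+1}}j\Big).$$
We conclude that
$$r\,t_{q+1}\equiv\sum_{j=1}^q\frac{t_{q-j}t_{j+1}}j.\tag{7}$$

The term $j=q$ is $rt_{q+1}/q$. So for $q\ge2$, relation (7) determines $t_{q+1}$ from the earlier $t_i$. The claimed values are correct for $t_0,t_1,t_2$, and it remains to check that they satisfy (7).

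For even $q$, both sides vanish. For $q=2k+1$, we need
$$\binom{2k+2}{k+1}=\sum_{i=0}^k\binom{2k-2i}{k-i}\frac2{i+1}\binom{2i}i.$$
This is the coefficient of $s^k$ in the identity
$$\frac{(1-4s)^{-1/2}-1}s=(1-4s)^{-1/2}\cdot\frac{1-\sqrt{1-4s}}s.\qquad∎$$

For $x\in X$, the perfect complex $\mathcal E_x$ on $T$ has Chern character $\sum t_k/k!$. Its Chern classes are therefore represented by elements $\mathsf c_i\in\mathbb D$ that do not depend on $x$.

**Lemma 4.2.** $\mathsf c_{2r}\equiv-u^r$.

*Proof.* Put $s=uz^2$ and $y_\pm=(1\pm\sqrt{1-4s})/2$. Newton's formula and Lemma 4.1 give
$$\sum_i\mathsf c_iz^i\equiv\exp\Big(-r\sum_{k\ge1}\binom{2k}k\frac{s^k}{2k}\Big)=y_+^r.$$
Since $y_++y_-=1$ and $y_+y_-=s$, the sum $y_+^r+y_-^r$ is a polynomial in $s$ of degree at most $r/2$. Also $y_-^r=s^r+O(s^{r+1})$. So the coefficient of $s^r$ in $y_+^r$ is $-1$. ∎

**Lemma 4.3.** $\langle(\tau\bar\tau)^kh^m\rangle=(-4\kappa)^kk!\,\langle u^kh^m\rangle$.

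*Proof.* We have $\mathsf L_1=D_1+\kappa r\bar\tau$ and $D_1\tau=4ru$, while $D_1$ kills $\bar\tau$, $u$ and $h$. Applying Proposition 3.1 to $\tau^j\bar\tau^{j-1}u^ih^m$ gives
$$\langle(\tau\bar\tau)^ju^ih^m\rangle=-4\kappa j\,\langle(\tau\bar\tau)^{j-1}u^{i+1}h^m\rangle .$$
Iterating proves the lemma. ∎

*Proof of Theorem 2.1.* Let $\Delta$ be admissible. Apply the preceding results to $M=M(\Delta+2r\ell)$ with $\ell\gg0$, so that $n=\operatorname{vd}(\Delta)+2r\ell$. The parity assertion follows from Lemma 2.3.

Suppose $\operatorname{vd}(\Delta)\ge\nu$. Then $2r\ell\le n-\nu$. Lemmas 2.3, 4.2 and 4.3, with $k=r\ell$, give
$$\langle\mathsf c_{2r}^{\,\ell}\,h^{n-2r\ell}\rangle\ne0.\tag{8}$$

Choose distinct points $x_1,\dots,x_\ell\in X$. Let $Z_i\subset T$ be the closed set of those $t$ for which $\mathcal E_t$ is not locally free at $x_i$. Outside $Z_i$, the complex $\mathcal E_{x_i}$ is a vector bundle of rank $r<2r$. Hence $c_{2r}(\mathcal E_{x_i})$ lifts to $H^{4r}(T,T\setminus Z_i)$. The product of these classes lifts to $H^*(T,T\setminus\bigcap Z_i)$, so (8) forces $\bigcap Z_i\ne\emptyset$.

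We obtain $E\in M(\Delta+2r\ell)$ such that $E^{\vee\vee}/E$ has length at least $\ell$. Choose $E\subset E'\subset E^{\vee\vee}$ with $E'/E$ of length $\ell$. Then $E'$ is $\mu$-stable with trivial determinant, and $E'\in M(\Delta)$. ∎

## 5. Smooth canonical curves

**Theorem 5.1.** *Let $C$ be a smooth connected projective curve of genus $g\ge2$, and let $\theta$ be a theta characteristic. A general stable bundle $F$ of any rank $r\geq2$ and any fixed determinant satisfies $h^0(\mathcal End_0F\otimes\theta)\le1$.*

For rank two, see [OG, §2].

*Proof.* Let $\nu$ be the generic value of $h^0$. Take a smooth irreducible variety $U$, étale over the moduli space, which carries a universal bundle and on which $h^0=\nu$ everywhere. The pairs $(F,\varphi)$ with $\varphi\in H^0(\mathcal End_0F\otimes\theta)$ are represented by a vector bundle $N\to U$. Thus $\dim N=(r^2-1)(g-1)+\nu$.

Fix a general point $y=(F,\varphi)\in N$. Its deformation complex, in degrees $0$ and $1$, is
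$$\mathcal End_0F\xrightarrow{\operatorname{ad}\varphi}\mathcal End_0F\otimes\theta .$$
Let $I$ be the image and $Q$ the cokernel of this map. The hypercohomology groups are $\mathbb H^0=0$, $\mathbb H^1=T_yN$ and $\mathbb H^2=H^1(Q)$. Since $\chi(\mathcal End_0F\otimes\theta)=0$, taking Euler characteristics gives
$$h^1(Q)=\nu.\tag{9}$$
The natural map $T_yN\to H^0(Q)$ is surjective, because $C$ is a curve. In local trivializations on $C\times N$, it sends $v$ to the class of the derivative $\partial_v\varphi$.

**Step 1: values of sections of $Q$.** The *Jordan type* of a matrix is the multiset of partitions attached to its distinct eigenvalues. Matrices of one type form a smooth locally closed subset of $\mathfrak{sl}_r$. Its tangent space at $\psi$ is $[\mathfrak{sl}_r,\psi]+\mathfrak z(\psi)$, where $\mathfrak z(\psi)$ consists of the traceless linear combinations of the spectral projectors of $\psi$.

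Stratify $C\times N$ into finitely many smooth pieces on which the universal $\varphi$ has constant Jordan type. As $y$ is general, every piece is smooth over $N$ at each of its points above $y$.

Let $x\in C$ have local coordinate $z$, and put $\psi=\varphi(x)$. Every $v\in T_yN$ lifts to a tangent vector $(c\,\partial_z,v)$ of the piece through $(x,y)$. Therefore:

$(\dagger)$ The values at $x$ of global sections of $Q$ lie in the image of $\mathfrak z(\psi)+\mathbb C\,\partial_z\varphi(x)$ in the fibre $Q(x)=\mathfrak{sl}_r/[\mathfrak{sl}_r,\psi]$. For general $x$ we may take $c=0$, so they lie in the image of $\mathfrak z(\psi)$.

**Step 2: $Q$ is locally free.** The functionals $\eta\mapsto\operatorname{tr}(\eta\varphi^j)$, for $1\le j<r$, define maps $Q\to\theta^{j+1}$. They kill torsion. At any $x$ they are jointly injective on $\mathfrak z(\psi)$, because the spectral projectors are polynomials in $\psi$.

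Let $R\subset Q(x)$ be the fibre of the torsion subsheaf. It consists of values of global sections, and it meets the image of $\mathfrak z(\psi)$ trivially. So $\dim R\le1$ by $(\dagger)$. But $\dim R=\dim Q(x)-\operatorname{rk}Q$ is a difference of dimensions of adjoint orbits, and is therefore even. Hence $R=0$.

Thus $I$ is a subbundle, say of rank $d$. The trace form identifies $I$ with $(\mathcal End_0F/\ker\operatorname{ad}\varphi)^\vee\otimes\theta=I^\vee\otimes\theta$. So $\deg I=d(g-1)/2$, and $\chi(Q)=-\chi(I)=d(g-1)/2$. By (9),
$$\nu=h^0(Q)-\tfrac12 d(g-1).\tag{10}$$

**Step 3: counting characteristic polynomials.** By $(\dagger)$ and Step 2, a global section of $Q$ killed by all the trace functionals is zero. Hence the derivative at $y$ of the map
$$N\to\bigoplus_{j=2}^rH^0(\theta^j),\qquad(F,\varphi)\mapsto(\operatorname{tr}\varphi^j)_j,$$
has rank $h^0(Q)$. So $h^0(Q)$ is at most the dimension of the family of characteristic polynomials.

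Write the characteristic polynomial of a general $\varphi$ as $\prod_{i=1}^kf_i^{m_i}$ with $m_1<\dots<m_k$. Here the $f_i$ are monic, squarefree and pairwise coprime over $\mathbb C(C)$, of degrees $n_i\ge1$. Since $C$ is normal, the $j$-th coefficient of $f_i$ lies in $H^0(\theta^j)$.

We have $h^0(\theta^2)=g$, and $h^0(\theta^j)=(j-1)(g-1)$ for $j\ge3$. The condition $\operatorname{tr}\varphi=0$ imposes $h^0(\theta)$ linear conditions. Put $\epsilon_i=1$ if $n_i\ge2$, and $\epsilon_i=0$ otherwise. Then
$$h^0(Q)\le(k-1)h^0(\theta)+\sum_i\Big(\epsilon_i+(g-1)\binom{n_i}2\Big).$$

The centralizer of a matrix is contained in that of its semisimple part. Hence
$$\frac d2\ge\frac12\Big(r^2-\sum_i n_im_i^2\Big)=\sum_im_i^2\binom{n_i}2+\sum_{i<j}m_im_jn_in_j .$$
Substituting both estimates in (10) gives
$$\nu\le\sum_i\Big[\epsilon_i-(g-1)(m_i^2-1)\binom{n_i}2\Big]+\Big[(k-1)h^0(\theta)-(g-1)\sum_{i<j}m_im_jn_in_j\Big].$$

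The last bracket is non-positive, because $m_im_j\ge2$ and $h^0(\theta)\le g\le2(g-1)$. In the first sum, a term with $m_i\ge2$ is non-positive. At most one term has $m_i=1$, and that term is at most $1$. So $\nu\le1$. ∎

*Proof of Theorems A and C.* Choose $\sigma$ so that $C$ is empty, or smooth and connected of genus at least $2$. In the second case, $\theta$ is a theta characteristic by adjunction. Untwisting on $C$ and applying Theorem 5.1, we get $\nu\le1$.

If $\Delta$ is admissible and $\operatorname{vd}(\Delta)\ge0$, the parity assertion of Theorem 2.1 gives $\operatorname{vd}(\Delta)\ge\nu$. Hence $M(\Delta)\ne\emptyset$.

In case (U), the admissible values are the integers $2rc_2-(r-1)L^2$, so this is Theorem C. In case (T), choose an admissible $\Delta$ with $0\le\operatorname{vd}(\Delta)<2r$, and take $E\in M(\Delta)$. The algebra $\mathcal End(E^{\vee\vee})$ has gerbe $w$ and $c_2\le\Delta$. This proves Theorem A. ∎

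## 6. Arbitrary canonical divisors

**Lemma 6.1.** *Suppose $K$ is nef and $C\in|K|$ is non-empty. Then $H^0(C,\theta\otimes\Lambda)=0$ for general $\Lambda\in\operatorname{Pic}^0(C)$.*

*Proof.* Every decomposition $C=C'+C''$ into effective divisors satisfies $C'\cdot C''\ge0$. Indeed $0\le K\cdot C'\le K^2$. The Hodge index theorem gives $C'^2\le(K\cdot C')^2/K^2$ if $K^2>0$, and $C'^2\le0$ if $K^2=0$. In both cases $C'^2\le K\cdot C'$.

There are finitely many such decompositions, and each restriction map $\operatorname{Pic}^0(C)\to\operatorname{Pic}^0(C')$ is surjective. So for general $\Lambda$, each line bundle
$$G=(\theta\otimes\Lambda)(-C'')|_{C'}$$
has minimal $h^0$ among its twists by $\operatorname{Pic}^0(C')$.

Suppose $s$ is a non-zero section of $\theta\otimes\Lambda$. Let $C''$ be a maximal subdivisor of $C$ on which it vanishes. Then $s$ is a section of $G$ that vanishes identically on no reduced component of $C'$. The map $s:\mathcal O_{C'}\to G$ has finite cokernel, so $H^1(\mathcal O_{C'})\to H^1(G)$ is surjective.

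By minimality of $h^0$, the section $s$ extends to every first-order deformation of $G$. The same map on $H^1$ is therefore zero. Thus $H^1(G)=0$, and
$$0<h^0(G)=\chi(G)=C'^2-\tfrac12(C'^2+K\cdot C')=-\tfrac12\,C'\cdot C''\le0.$$
This is a contradiction. ∎

*Proof of Theorem B.* If $p_g=0$, there is no non-zero topologically trivial Brauer class. So assume $p_g>0$. Blowing up a point preserves $\operatorname{Br}(X)$, $H^3(X,\mathbb Z)$ and $\chi$, and pullback preserves $c_2$. We may therefore assume that $X$ is minimal, so that $K$ is nef. If $K$ is trivial, use Theorem A. Otherwise fix $C\in|K|$, with reduced irreducible components $C_i$.

As $\alpha$ is topologically trivial, a lift $w$ is the reduction modulo $r$ of a class $\xi\in H^2(X,\mathbb Z)$. Adding an element of $\operatorname{NS}(X)$ to $\xi$ does not change $\alpha$. The lattice $\operatorname{NS}(X)/\text{torsion}$ has finite index in its dual. We can therefore arrange that the vector $(\xi\cdot C_i)_i$ lies in a finite set depending only on $X$ and $C$. For each vector in this set, fix a line bundle $\Lambda_0$ on $C$ with those degrees.

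By the Kummer sequence, $H^2(C,\mu_r)=\operatorname{Pic}(C)/r$, and a class in this group is determined by its degrees on the $C_i$ modulo $r$. So the bundle
$$F=\Lambda_0\oplus\Lambda_1\oplus\dots\oplus\Lambda_{r-1},\qquad\Lambda_1,\dots,\Lambda_{r-1}\in\operatorname{Pic}^0(C),$$
or its dual, according to the sign convention for gerbes, is the untwisting of a $w$-twisted bundle with trivial determinant.

Take $\Lambda_1,\dots,\Lambda_{r-1}$ general. By Lemma 6.1, the summands $\theta\otimes\Lambda_i\otimes\Lambda_j^{-1}$ with distinct $i,j\geq1$ have no sections. Applying semicontinuity to the other summands gives
$$\nu\le(r-1)\big(h^0(\theta)+h^0(\theta\otimes\Lambda_0)+h^0(\theta\otimes\Lambda_0^{-1})\big).$$
Let $c(X)$ be $2$ plus the largest value of the second factor over the finitely many $\Lambda_0$. The upper bound now follows from (2).

If $X$ has Kodaira dimension at most $1$, then $h^0(K^r)=O(r)$, and (1) gives the matching lower bound. ∎

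## References

* [AdJ] M. Artin, A. J. de Jong, *Stable orders over surfaces*, manuscript, Cor. 7.1.5, Thms. 7.2.1 and 8.7.7. These statements are reproduced in the introduction of [BGJK].
* [BGJK] D. van Bree, A. Gholampour, Y. Jiang, M. Kool, *A virtual $\mathrm{PGL}_r$–$\mathrm{SL}_r$ correspondence for projective surfaces*, arXiv:2308.02288.
* [BLM] A. Bojko, W. Lim, M. Moreira, *Virasoro constraints for moduli of sheaves and vertex algebras*, Invent. Math. 236 (2024).
* [CDSW] F. Cachazo, M. Douglas, N. Seiberg, E. Witten, *Chiral rings and anomalies in supersymmetric gauge theory*, JHEP 12 (2002), 071.
* [dJ] A. J. de Jong, *The period-index problem for the Brauer group of an algebraic surface*, Duke Math. J. 123 (2004).
* [F] G. Faltings, *Stable $G$-bundles and projective connections*, J. Algebraic Geom. 2 (1993).
* [HL] D. Huybrechts, M. Lehn, *The geometry of moduli spaces of sheaves*, 2nd ed., Cambridge, 2010.
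* [HS] N. Hoffmann, U. Stuhler, *Moduli schemes of generically simple Azumaya modules*, Doc. Math. 10 (2005).
* [IK] C. Ingalls, M. Khalid, *An explicit derived equivalence of Azumaya algebras on K3 surfaces via Koszul duality*, arXiv:1104.4333.
* [KM] P. Kronheimer, T. Mrowka, *Embedded surfaces and the structure of Donaldson's polynomial invariants*, J. Differential Geom. 41 (1995).
* [L] M. Lieblich, *Moduli of twisted sheaves*, Duke Math. J. 138 (2007), main theorem and §3.2.4.
* [LP] J. Le Potier, *Module des fibrés semi-stables et fonctions thêta*, in *Moduli of vector bundles*, Dekker, 1996.
* [OG] K. O'Grady, *Moduli of vector-bundles on surfaces*, arXiv:alg-geom/9609015.
* [Y] K. Yoshioka, *Moduli spaces of twisted sheaves on a projective variety*, Adv. Stud. Pure Math. 45 (2006).
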